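\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title[Sharp Lifespan in the Strauss Problem]{Sharp Lifespan in the Strauss Problem Exterior to Star-shaped Obstacles in $2\mathbf D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the lifespan $T_\e$ of small solutions to $\Box u=|u|^p$ outside a compact star-shaped planar obstacle, with Dirichlet condition, for every $p$ up to and including the Strauss exponent. For $1<p<2$ and data with a nonzero harmonic moment, the sharp order is
\[
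\big(\e^{-1}\ln\e^{-1}\big)^{\frac{p-1}{3-p}},
\]
so the obstacle delays blow-up by a power of a logarithm. The main tool is a pair of Morawetz estimates, scaling and conformal, both improved by a ghost weight. No vector field is commuted with the equation and the boundary needs no regularity. For $p>2$ the existence results, including global existence above the Strauss exponent, hold outside every closed star-shaped set, bounded or not.
\end{abstract}

\maketitle

\section{Introduction}

We write $x=r\omega\in\R^2$ with $\omega=(\cos\theta,\sin\theta)$, and
\[
\partial=(\partial_t,\nabla),\qquad \partial_\pm=\partial_t\pm\partial_r,\qquad u_\perp=r^{-1}\partial_\theta u,\qquad q=t-r .
\]
The obstacle $\K$ is a closed set, star-shaped with respect to the origin. Functions on $\D=\R^2\setminus\K$ are extended by zero, and $B_R=\{|x|<R\}$.

Our subject is the initial boundary value problem
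\begin{equation}\label{eq}
\left\{\begin{array}{l}
\Box u=u_{tt}-\Delta u=|u|^p,\quad t>0,\ x\in\D,\\
u|_{\partial\K}=0,\\
u(0)=\e f,\quad u_t(0)=\e g,
\end{array}\right.
\end{equation}
where $p>1$, the data have compact support, and $\e>0$ is small. Put
\[
\gamma=2+3p-p^2,\qquad p_c=\frac{3+\sqrt{17}}2 ,
\]
so that the Strauss exponent $p_c$ is the positive zero of $\gamma$.

Without an obstacle the problem is well understood. Following John's work in $\R^3$ \cite{John} and the conjecture of Strauss \cite{Str}, Glassey \cite{Gla} and Schaeffer \cite{Sch} showed that small solutions are all global exactly when $p>p_c$. Zhou \cite{Zho} proved that the lifespan has order $\e^{-2p(p-1)/\gamma}$ for $2<p<p_c$, and that its logarithm has order $\e^{-p(p-1)}$ for $p=p_c$. For $p\le2$ a nonzero value of $\int g\,dx$ shortens the lifespan. It is then given by $\e^2T^2\ln T\approx1$ for $p=2$ (Lindblad \cite{Lin}) and by $T\approx\e^{-(p-1)/(3-p)}$ for $1<p<2$ (Takamura \cite{Tak}; Imai, Kato, Takamura and Wakasa \cite{IKTW}).

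Outside smooth nontrapping obstacles in dimensions three and four, global existence above the Strauss exponent is due to Du, Metcalfe, Sogge and Zhou \cite{DMSZ} and to Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ}. Lifespan bounds in these dimensions can be found in \cite{Yu,ZZ}.

In two dimensions, Smith, Sogge and Wang \cite{SSW} proved global existence for $p>p_c$ outside smooth compact nontrapping obstacles. Blow-up was shown by Li and Wang \cite{LW} for $p<p_c$ and by Lai and Zhou \cite{LZ} for $p=p_c$. Lai, Liu, Wakasa and Wang \cite{LLWW} then obtained upper bounds on the lifespan for all $1<p\le p_c$. Their bounds agree with those of the Cauchy problem when $p>2$, and are larger by a logarithmic factor when $p\le2$. To our knowledge, matching lower bounds have remained open, and it was not known whether the extra logarithm is really present. Sharp results have recently been proved for quasilinear equations outside planar obstacles \cite{HYY,DHY,HY}. They concern smooth nonlinearities in the derivatives of $u$, use many derivatives of the solution, and do not apply to \eqref{eq}.

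There are two difficulties. \textbf{First}, the sharp bounds for the Cauchy problem rest on the explicit fundamental solution, and a substitute must lose nothing in the critical case. \textbf{Second}, for $p\le2$ one has to show that linear waves decay faster with an obstacle than without it, by exactly one logarithm.

We start from an idea of Lai, Ren and Xu \cite{LRX}, developed there for quadratic quasilinear equations. They use $t\partial_t+r\partial_r+\frac12$ as a multiplier, as Morawetz did \cite{Mor61}, instead of commuting with it. They then insert a ghost weight in the sense of Alinhac \cite{Ali} to control the pairing of the source with the large outgoing part of the multiplier. Our \textbf{first} step is to put this estimate in a form without error terms and to prove its analogue for the conformal multiplier of \cite{Mor62}. The \textbf{second} step is to notice that the two energies together control an anisotropic $H^1$ norm on each shell $t-r\approx L$. In the plane this bounds the $L^{2p}$ norm, so no commutation is needed. The \textbf{third} step is to apply the scaling estimate to a time primitive of the linear solution, with data adapted to the scale $L$. This produces the logarithm. The argument is summarized below.
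\[
\begin{array}{ccc}
\boxed{\begin{array}{c}\text{scaling and conformal estimates}\\ \text{with ghost weight}\end{array}}
&\longrightarrow&
\boxed{\begin{array}{c}L^{2p}\text{ bounds}\\ \text{on shells}\end{array}}\\
\downarrow&&\downarrow\\
\boxed{\text{logarithmic gain for linear waves}}
&\longrightarrow&\boxed{\text{lifespan}}
\end{array}
\]
Weighted estimates of a related kind were proved in $\R^n$ by Georgiev, Lindblad and Sogge \cite{GLS}, and Lai \cite{Lai} gave a multiplier proof of global existence in $\R^3$.

The map $u\mapsto|u|^p$ is locally Lipschitz from $H^1_0(\D)$ to $L^2(\D)$. Hence for $(f,g)\in H_0^1(\D)\times L^2(\D)$ problem \eqref{eq} has a unique maximal solution
\[
u\in C([0,T_\e);H^1_0(\D))\cap C^1([0,T_\e);L^2(\D)).
\]
It propagates with speed at most one, and $\|\partial u(t)\|_{L^2}$ is unbounded if $T_\e<\infty$. Our results are as follows.

\begin{thm}\label{thm1}
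Let $p>2$ and $R\ge2$. There are $c,\e_0>0$, depending only on $p$ and $R$, with the following property. Let $\K$ be any closed star-shaped set, and let $(f,g)\in H^1_0(\D)\times L^2(\D)$ be supported in $B_R$ with $\|\nabla f\|_{L^2}+\|g\|_{L^2}\le1$. Then for $0<\e\le\e_0$,
\[
\begin{array}{ll}
T_\e\ge c\,\e^{-2p(p-1)/\gamma}&\text{if }2<p<p_c,\\[2pt]
T_\e\ge\exp\big(c\,\e^{-p(p-1)}\big)&\text{if }p=p_c,\\[2pt]
T_\e=\infty&\text{if }p>p_c .
\end{array}
\]
\end{thm}

Suppose now that $\K$ is compact and has more than one point. Let $\phi_0$ be the Green function of $\D$ with pole at infinity (Lemma \ref{lem:pot}), and set
\[
m=\int_\D g\,\phi_0\,dx,\qquad
\mathcal T(\e)=\begin{cases}
(\e^{-1}\ln\e^{-1})^{\frac{p-1}{3-p}}&\text{if }1<p<2\text{ and }m\ne0,\\
\e^{-2p(p-1)/\gamma}&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm2}
Let $\K$ be compact and star-shaped, with more than one point, and let $f,g\in C_c^\infty(\D)$. The following hold for small $\e$, with $c,C>0$ independent of $\e$.

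\textup{(i)} If $1<p<p_c$, then $T_\e\ge c\,\mathcal T(\e)$.

\textup{(ii)} If $f,g\ge0$ are not both zero, then $T_\e\le C\,\mathcal T(\e)$ for $1<p<p_c$, and $T_\e\le\exp(C\e^{-p(p-1)})$ for $p=p_c$.
\end{thm}

\begin{rem}
For nonnegative data and compact obstacles, the two theorems give the order of $T_\e$ for all $1<p<p_c$, and that of $\ln T_\e$ for $p=p_c$. In particular $T_\e\approx\e^{-1}$ for $p=2$, whether or not $g$ vanishes. When $g\not\equiv0$ and $p\le2$, the solution therefore lives longer than that of the Cauchy problem by an unbounded factor.
\end{rem}

\begin{rem}
The new results are the lower bounds. For smooth obstacles, upper bounds as in Theorem \ref{thm2}(ii) are due to \cite{LLWW}; we include a proof in order to cover rough ones. For $p>p_c$, Theorem \ref{thm1} is known for smooth compact nontrapping obstacles \cite{SSW}. Here it also covers slits, star-shaped polygons, wedges and regions with fractal boundary, with a smallness threshold independent of the obstacle. We do not claim sharpness for unbounded obstacles, and we do not treat obstacles that are not star-shaped.
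\end{rem}

\begin{rem}\label{rem:shift}
From now on the data are supported in $B_R$ with $R\ge2$, and $\K\subset B_R$ when $\K$ is assumed compact. We translate time so that the data are posed at $t=t_0$, the least power of two with $t_0\ge4R$. The solution then lives on $[t_0,T^*)$, where $T^*=t_0+T_\e$, and vanishes for $q<1$. The letters $L\ge1$ and $\rho,\tau\ge t_0$ always denote powers of two. We write $z$ for the solution of the linear Dirichlet problem $\Box z=0$ with data $(f,g)$ at $t_0$.
\end{rem}

Section 2 contains inequalities at a fixed time and some potential theory. The Morawetz estimates and the logarithmic gain are proved in Section 3. Sections 4 and 5 contain the proofs of Theorems \ref{thm1} and \ref{thm2}.

\section{Preliminary}

For a function $u(t,x)$ put
\[
P=\partial_+u+\frac u{2r},\qquad A=(t+r)\partial_+u+u,\qquad B=q\,\partial_-u+u,
\]
and define the densities
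\begin{align*}
e_0&=\tfrac12|\partial u|^2,\\
e_1&=\tfrac12\Big(q|\partial u|^2+rP^2+ru_\perp^2+\frac{u^2}{4r}\Big),\\
e_2&=\tfrac14(A^2+B^2)+\tfrac12(t^2+r^2)u_\perp^2 .
\end{align*}
We shall use the identity
\begin{equation}\label{ur}
2qu_r-\frac{2r}{t+r}\,u=\frac q{t+r}A-B .
\end{equation}
At a fixed time $t\ge t_0$, consider the shells
\[
\Sigma_L=\{x:L\le q<2L\},\qquad \Sigma_L^*=\{x:L/4\le q<4L\}.
\]
The set $\Sigma_L$ is empty for $L>t$. Let
\[
a_L=\|u\|_{L^2(\Sigma_L^*)},\qquad b_L=\|q\nabla u\|_{L^2(\Sigma_L^*)},\qquad d_L=\Big(\int_{\Sigma_L^*}e_2\,dx\Big)^{1/2}.
\]
By \eqref{ur},
\begin{equation}\label{bd}
b_L+\|t\,u_\perp\|_{L^2(\Sigma_L^*)}\le C(a_L+d_L).
\end{equation}
The quantity to be controlled is
\[
U_L(u)=t^{\frac{p-1}2}L^{\frac12}\,\|u(t)\|_{L^{2p}(\Sigma_L)}^p .
\]

\begin{lem}\label{lem:GN}
If $(u,u_t)(t)\in H^1(\R^2)\times L^2(\R^2)$, then
\[
U_L(u)\le CL^{1-\frac p2}\,a_L\,(a_L+b_L)^{\frac{p-1}2}(a_L+d_L)^{\frac{p-1}2}.
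\]
\end{lem}

\begin{proof}
The Gagliardo--Nirenberg inequality on $\R^2$ reads
\begin{equation}\label{GN}
\|h\|_{L^{2p}}^p\le C\|h\|_{L^2}\|\nabla h\|_{L^2}^{p-1}.
\end{equation}
Optimizing over area-preserving dilations of the two coordinates, we may replace $\|\nabla h\|^2_{L^2}$ by $\|\partial_1h\|_{L^2}\|\partial_2h\|_{L^2}$. After a reflection and a cut-off, we obtain on the cylinder $[1,2]_y\times\mathbb S^1_\theta$
\[
\|h\|_{L^{2p}}^p\le C\|h\|_{L^2}\big(\|h\|_{L^2}+\|h_y\|_{L^2}\big)^{\frac{p-1}2}\big(\|h\|_{L^2}+\|h_\theta\|_{L^2}\big)^{\frac{p-1}2}.
\]
If $L\le t/4$, apply this to $u$ with $y=q/L$. On $\Sigma_L$ we have $dx\approx tL\,dy\,d\theta$, $|u_y|\le q|u_r|$ and $|u_\theta|\le t|u_\perp|$. With \eqref{bd}, this gives the claim.

If $t/4<L\le t$, then $\Sigma_L\subset B_{3t/4}\subset\Sigma^*_L$, and $q\approx t\approx L$ on this disc. The rescaled form of \eqref{GN} on the disc gives
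\[
\|u\|^p_{L^{2p}(\Sigma_L)}\le Ct^{1-p}a_L(a_L+b_L)^{p-1},
\]
and \eqref{bd} finishes the proof.
\end{proof}

In two dimensions $e_2$ does not control $u^2$. The next lemma recovers $u$ from $e_1$ and $e_2$ together, with a loss that depends only on a ratio of scales. Let
\begin{equation}\label{Theta}
\Theta(y)=(1+|\ln y|)\times\begin{cases}y^{\frac{5-p}{4p}},&0<y\le1,\\ y^{\frac1p-\frac12},&y\ge1.\end{cases}
\end{equation}

\begin{lem}\label{lem:shell}
Let $t\ge\tau$, and let $(u,u_t)(t)\in H^1\times L^2$ vanish for $q<1$. If $\int e_1\,dx\le1$ and $\int e_2\,dx\le\tau$, then
\begin{align}
a_L+b_L&\le C\min(L,\tau)^{1/2}\big(1+|\ln(L/\tau)|\big),\label{ab}\\
U_L(u)^{1/p}&\le C\tau^{1/p}\,\Theta(L/\tau).\label{UL}
\end{align}
\end{lem}

\begin{proof}
Regard $r=t-q$ as a function of $q$, and put
\[
V(q)=r^{1/2}\|u(t,r\,\cdot)\|_{L^2(\mathbb S^1)},\qquad
\Psi(q)=(t^2-r^2)^{1/2}\|u(t,r\,\cdot)\|_{L^2(\mathbb S^1)} .
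\]
For $q\le t/2$ we have $\Psi^2\approx qV^2$. Since $u=B-q\partial_-u$,
\[
\int_0^\tau V^2dq\le C\int(e_2+\tau e_1)\,dx\le C\tau .
\]
Hence $V(q_*)\le C$ for some $q_*\in[\tau/4,\tau/2]$.

Next,
\[
\int_0^{t/2}q\,(V')^2dq\le C\int\Big(qu_r^2+\frac{u^2}r\Big)dx\le C .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{V1}
V(q)^2\le C\big(1+\ln(q_*/q)\big),\qquad q\le q_* .
\end{equation}

By \eqref{ur},
\[
\partial_r\big[(t^2-r^2)^{1/2}u\big]=\frac{(t^2-r^2)^{1/2}}{2q}\Big(\frac q{t+r}A-B\Big).
\]
It follows that
\begin{equation}\label{Psi}
\int_0^t\frac{qr}t\,(\Psi')^2dq\le C\int e_2\,dx\le C\tau .
\end{equation}
Since $\Psi(q_*)^2\le C\tau$, we get
\begin{equation}\label{V2}
qV(q)^2\approx\Psi(q)^2\le C\tau\big(1+\ln(q/q_*)\big),\qquad q_*\le q\le t/2 .
\end{equation}

In the remaining disc $r\le t/2$, an integration by parts gives
\[
\int_0^{t/2}\Psi^2r\,dr\le Ct^2\Psi(t/2)^2+C\int_0^{t/2}(\Psi')^2r^3dr .
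\]
Together with \eqref{Psi} and \eqref{V2}, this yields
\begin{equation}\label{V3}
\int_{r\le t/2}u^2dx\le C\tau\big(1+\ln(t/\tau)\big).
\end{equation}
The bound for $a_L$ follows from \eqref{V1}, \eqref{V2} and \eqref{V3}. For $b_L$, use $b_L^2\le CL\int e_1\,dx$ when $L\le\tau$, and \eqref{bd} when $L>\tau$. This proves \eqref{ab}.

Finally $d_L\le\tau^{1/2}$, so Lemma \ref{lem:GN} gives
\[
U_L(u)^{1/p}\le CL^{\frac1p-\frac12}\min(L,\tau)^{\frac{p+1}{4p}}\,\tau^{\frac{p-1}{4p}}\big(1+|\ln(L/\tau)|\big),
\]
which is \eqref{UL}.
\end{proof}

We say that $\psi$ \emph{vanishes on} $\K$ if $\chi\psi\in H^1_0(\D)$ for all $\chi\in C_c^\infty(\R^2)$. The following facts are classical. We denote the modified Bessel functions by $I_0$ and $K_0$.

\begin{lem}\label{lem:pot}
Let $\K\subset B_R$ be compact and star-shaped, with more than one point.

\textup{(i)} There is a positive harmonic function $\phi_0$ on $\D$, vanishing on $\K$, such that $\phi_0=\ln r+O(1)$ and $\nabla\phi_0=O(r^{-1})$ at infinity. For $g\in C_c^\infty(\D)$ there is a solution $G$ of $-\Delta G=g$, vanishing on $\K$, such that at infinity
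\[
G=\frac m{2\pi}+O(r^{-1}),\qquad\nabla G=O(r^{-2}),\qquad m=\int g\phi_0\,dx .
\]

\textup{(ii)} For $0<\lambda\le1$ there is a solution $\phi_\lambda$ of $\Delta\phi_\lambda=\lambda^2\phi_\lambda$ on $\D$, vanishing on $\K$, such that
\begin{equation}\label{phil}
0<\phi_\lambda\le I_0(\lambda r)\le Ce^{\lambda r}(1+\lambda r)^{-1/2}.
\end{equation}
For large $t$, we have $\phi_\lambda\ge\frac12$ whenever $r\ge t/2$ and $1/t\le\lambda\le2/t$.
\end{lem}

\begin{proof}
The domain $\D$ is connected and $\K$ contains a segment. By Poincar\'e's inequality, the completion of $C_c^\infty(\D)$ in the norm $\|\nabla\cdot\|_{L^2}$ embeds in $H^1_{\rm loc}(\R^2)$. The Riesz theorem gives a solution $G=G[g]$ in this space. It is harmonic near infinity and has finite Dirichlet integral, so $G=G_\infty+O(r^{-1})$ and $\nabla G=O(r^{-2})$.

Choose a smooth $h$ that is zero near $\K$ and equals $\ln r$ for large $r$, and set $\phi_0=h+G[\Delta h]$. This function is positive by the maximum principle. Green's formula gives $m=2\pi G_\infty$.

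For (ii), let $\phi_\lambda=I_0(\lambda r)-h_\lambda$, where $h_\lambda\in H^1$ solves $\Delta h_\lambda=\lambda^2h_\lambda$ in $\D$ with boundary values $I_0(\lambda r)$. The maximum principle gives $0\le h_\lambda<I_0(\lambda r)$ in $\D$, and
\[
h_\lambda\le I_0(\lambda R)\,\frac{K_0(\lambda r)}{K_0(\lambda R)},\qquad r\ge R .
\]
The last assertion follows because $I_0\ge1$ and $K_0(s)\to\infty$ as $s\to0$.
\end{proof}

\section{Scaling Morawetz Estimates, Conformal Morawetz Estimates and Logarithmic Decay}

This section concerns the linear Dirichlet problem $\Box u=F$ in $\D$. We use the multipliers
\begin{align*}
\Lambda_0u&=u_t,\\
\Lambda_1u&=tu_t+ru_r+\tfrac12u=qu_t+rP,\\
\Lambda_2u&=(t^2+r^2)u_t+2tru_r+tu=\tfrac12(t+r)A+\tfrac12qB,
\end{align*}
and the fluxes
\[
k_0=\tfrac12\big((\partial_+u)^2+u_\perp^2\big),\qquad k_1=qk_0+rP^2,\qquad k_2=\tfrac12\big(A^2+q^2u_\perp^2\big).
\]
The case $j=1$ of the next lemma is the flat case of \cite[Lemmas 3.1 and 3.2]{LRX}, except that we keep the complete square $rP^2$ in the flux, as in the $r^p$ method of \cite{DR}. Then no error term appears.

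\begin{lem}\label{lem:Mor}
Let $\K$ be closed and star-shaped. Let $u$ solve $\Box u=F$ on $[t_0,T]\times\D$, with data in $H^1_0\times L^2$ and $F\in L^1_tL^2_x$, all compactly supported. For every Lipschitz function $\varphi\ge0$ and $j=0,1,2$,
\begin{equation}\label{Mor}
\Big[\int\varphi(q)\,e_j\,dx\Big]_{t=t_0}^{t=T}\le\int_{t_0}^T\!\!\int\big(\varphi'(q)\,k_j+\varphi(q)\,F\,\Lambda_ju\big)\,dx\,dt .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $u$ and $\partial\K$ are smooth and that the origin is interior to $\K$. Put $N=|\nabla u|^2-u_t^2$. We have
\begin{align*}
u_t\Box u&=\partial_te_0-\dv(u_t\nabla u),\\
ru_r\Box u&=\partial_t(ru_ru_t)+\dv\big(\tfrac12xN-ru_r\nabla u\big)+u_t^2,\\
u\Box u&=\partial_t(uu_t)-\dv(u\nabla u)+N .
\end{align*}
Combining these with the coefficients of $\Lambda_1$ and $\Lambda_2$ gives
\begin{align*}
\Lambda_1u\,\Box u&=\partial_t\tilde e_1+\dv\big(\tfrac12xN-\Lambda_1u\,\nabla u\big),\\
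\Lambda_2u\,\Box u&=\partial_t\tilde e_2+\dv\big(txN-\Lambda_2u\,\nabla u\big),
\end{align*}
where
\begin{align*}
\tilde e_1&=te_0+ru_tu_r+\tfrac12uu_t=e_1-\tfrac14\dv(\omega u^2),\\
\tilde e_2&=(t^2+r^2)e_0+2tru_tu_r+tuu_t-\tfrac12u^2=e_2-\tfrac12\dv(xu^2).
\end{align*}
Thus $\Lambda_ju\,\Box u=\partial_te_j+\dv J_j$, with $J_0=-u_t\nabla u$ and
\[
J_1=\tfrac12xN-\Lambda_1u\,\nabla u-\tfrac12\omega uu_t,\qquad
J_2=txN-\Lambda_2u\,\nabla u-xuu_t .
\]
Expanding the squares shows that $e_j-\omega\cdot J_j=k_j$. Hence
\[
\partial_t(\varphi e_j)+\dv(\varphi J_j)=\varphi'k_j+\varphi F\Lambda_ju .
\]
Let $n$ be the outer normal of $\K$. On $\partial\K$ we have $u=u_t=0$ and $\nabla u=u_nn$, so
\[
J_0\cdot n=0,\qquad J_1\cdot n=-\tfrac12(x\cdot n)u_n^2,\qquad J_2\cdot n=-t(x\cdot n)u_n^2 .
\]
Since $x\cdot n\ge0$, integration over $[t_0,T]\times\D$ gives \eqref{Mor}.

We turn to the general case. For functions with a fixed compact support, all terms of \eqref{Mor} are continuous in the energy norm, because $\int u^2r^{-1}dx\le2\|u\|_{L^2}\|\nabla u\|_{L^2}$. So we may assume that the data belong to $C_c^\infty(\D)$ and that $F\in C_c^\infty((t_0,T)\times\D)$. By finite speed of propagation we may also assume that $\K$ is compact.

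The radial function of $\K$ is upper semicontinuous, hence a decreasing limit of smooth positive functions. This gives smooth star-shaped obstacles $\K_i$ that decrease to $\K$. Every compact subset of $\D$ is disjoint from $\K_i$ for large $i$. Let $u_i$ be the smooth solution outside $\K_i$ with the same data and source. The $u_i$ are bounded in energy. Every weak limit is a weak solution in $\D$ with values in $H^1_0(\D)$, and therefore equals $u$. The identity
\[
\|\partial u_i(t)\|_{L^2}^2=\|\partial u(t_0)\|_{L^2}^2+2\int_{t_0}^t\!\!\int F\,\partial_tu_i\,dx\,ds
\]
shows that the convergence is strong for each $t$. We may thus pass to the limit in \eqref{Mor}.
\end{proof}

Next we use the flux to estimate the source term. For $F$ supported in $\{\rho\le t\le2\rho,\ q\ge1\}$, define
\[
\|F\|_\rho=\rho^{1/2}\sum_LL^{1/2}\Big(\int_\rho^{2\rho}\!\!\int_{\Sigma_L}F^2\,dx\,dt\Big)^{1/2}.
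\]

\begin{lem}\label{lem:imp}
Let $F\in L^2$ be supported as above, and let $w$ solve $\Box w=F$ with zero data. Then for all $t\ge\rho$,
\begin{equation}\label{imp}
\int e_1\,dx\le C\|F\|_\rho^2,\qquad\int e_2\,dx\le C\rho\|F\|_\rho^2,
\end{equation}
and
\begin{equation}\label{Uw}
U_L(w)^{1/p}\le C\rho^{1/p}\,\Theta(L/\rho)\,\|F\|_\rho .
\end{equation}
The constants do not depend on $\K$.
\end{lem}

\begin{proof}
The solution vanishes for $q<1$, so $e_j\ge0$ and $k_j\ge0$. Let
\[
N_j=\iint|F|\,|\Lambda_jw|\,dx\,dt<\infty .
\]
Apply \eqref{Mor} first with $\varphi=1$, and then with the ghost weight $\varphi(q)=(1-q/(2L))_+$. This gives
\[
\sup_t\int e_j\,dx\le N_j,\qquad\iint_{q<2L}k_j\,dx\,dt\le2LN_j .
\]
The second expressions for the multipliers show that
\[
|\Lambda_1w|^2\le C(qe_1+tk_1),\qquad|\Lambda_2w|^2\le C(q^2e_2+t^2k_2).
\]
Only $L\le2\rho$ occurs in $\|F\|_\rho$. For these $L$ we obtain
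\[
\int_\rho^{2\rho}\!\!\int_{\Sigma_L}|\Lambda_jw|^2\,dx\,dt\le C\rho^jLN_j,\qquad j=1,2 .
\]
The Cauchy--Schwarz inequality on each shell gives
\[
N_j\le C\rho^{(j-1)/2}\|F\|_\rho N_j^{1/2}.
\]
This proves \eqref{imp}. Lemma \ref{lem:shell} with $\tau=\rho$ then gives \eqref{Uw}.
\end{proof}

We now show that a compact obstacle improves the decay of linear waves. The use of a time primitive goes back to \cite{Mor61}. The new point is that its data are chosen according to the shell.

\begin{lem}\label{lem:log}
Under the assumptions of Theorem \ref{thm2}, for all $t\ge t_0$ and all $L$,
\begin{equation}\label{log}
\|z(t)\|_{L^2(\Sigma_L)}\le C\Big(L^{-1/2}+\frac{|m|}{\ln2L}\Big).
\end{equation}
\end{lem}

\begin{proof}
For bounded $L$ this follows from Lemma \ref{lem:Mor} with $\varphi=1$ and \eqref{ab} with $\tau=t_0$. Let $L$ be large. Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. With $G$ and $\phi_0$ from Lemma \ref{lem:pot}, put
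\[
G_L=\chi(x/L)\Big(G-\frac{m\,\phi_0}{2\pi\ln L}\Big),\qquad g_L=g+\Delta G_L\quad\text{in }\D .
\]
Then $G_L\in H^1_0(\D)$, and $g_L$ is supported in $L\le r\le2L$. On this annulus the expression in parentheses is $O(L^{-1}+|m|/\ln L)$, and its gradient obeys the same bound divided by $L$. For $2R\le r\le2L$ we have $|\nabla G_L|\le Cr^{-2}+C|m|/(r\ln L)$. Therefore
\begin{equation}\label{GL}
L\|g_L\|_{L^2}\le C\Big(\frac1L+\frac{|m|}{\ln L}\Big),\qquad
\int(1+r)|\nabla G_L|^2dx\le C\Big(1+\frac{m^2L}{\ln^2L}\Big).
\end{equation}

Let $W$ and $Y$ solve the homogeneous Dirichlet problem with data $(-G_L,f)$ and $(0,g_L)$ at $t_0$. Then $W_t$ has data $(f,g-g_L)$, so
\[
z=W_t+Y .
\]

The function $Y$ vanishes for $r\ge t+2L$, while $r>t-2L$ on $\Sigma_L$. Integrating along rays and using conservation of energy, we find
\begin{equation}\label{Y}
\|Y(t)\|_{L^2(\Sigma_L)}\le2L\|\nabla Y(t)\|_{L^2}\le2L\|g_L\|_{L^2}.
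\end{equation}

For $W$, let $q_\pm=\max(\pm q,0)$. Since $2e_1\ge q|\partial W|^2$,
\[
\int q_+|\partial W|^2dx\le2\int e_1\,dx+2\int q_-e_0\,dx .
\]
Both integrals on the right are at most their initial values. This is \eqref{Mor} with $(j,\varphi)=(1,1)$ and with $(j,\varphi)=(0,q_-)$. By Hardy's inequality $\int G_L^2r^{-1}dx\le4\int r|\nabla G_L|^2dx$, we conclude that
\[
L\|W_t(t)\|^2_{L^2(\Sigma_L)}\le C\int(1+r)\big(|\nabla G_L|^2+f^2\big)dx .
\]
Together with \eqref{GL} and \eqref{Y}, this proves \eqref{log}.
\end{proof}

\section{The Proof of Theorem \ref{thm1}}

The estimates of Section 3 lead to a single inequality, valid for all $p>1$. For a function $v$ put
\[
Q_\tau(v)=\sum_L\Big(\frac1\tau\int_\tau^{2\tau}U_L(v)^2\,dt\Big)^{1/2}.
\]
For the solution $u$ of \eqref{eq} and $t_0\le T<T^*$, define
\[
M(T)=\max_{\tau\le T}Q_\tau\big(u\,\mathbf 1_{\{t\le T\}}\big).
\]
This is a continuous function of $T$, and $M(t_0)=0$. Let $\sigma=\frac{3-p}2+\frac1p=\frac\gamma{2p}$, and set
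\[
Z=\sup_\tau Q_\tau(z),\qquad
H(T)=\max_{\tau\le T}\sum_{L\le2\tau}\Big(\sum_{\rho\le\tau}\rho^\sigma\,\Theta(L/\rho)\Big)^p .
\]

\begin{thm}\label{thm3}
There is $C_0=C_0(p)$ such that for $t_0\le T<T^*$,
\begin{equation}\label{main}
M(T)\le C_0Z\e^p+C_0H(T)M(T)^p .
\end{equation}
Consequently, if $0<Z<\infty$ and $T_1\ge t_0$ satisfies
\begin{equation}\label{small}
C_0H(T_1)\,(2C_0Z\e^p)^{p-1}\le\tfrac14,
\end{equation}
then $T^*>T_1$.
\end{thm}

\begin{proof}
Let $F_\rho$ be the restriction of $|u|^p$ to the times $\rho\le t<2\rho$, $t\le T$. Let $w_\rho$ solve $\Box w_\rho=F_\rho$ with zero data. The definitions of $U_L$ and $Q_\rho$ give
\[
\|F_\rho\|_\rho\le\rho^{\frac{3-p}2}M(T).
\]
For $\tau\le t<2\tau$ and $t\le T$ we have $u=\e z+w$, where $w=\sum_{\rho\le\tau}w_\rho$. Since $U_L^{1/p}$ is a seminorm, \eqref{Uw} yields
\[
U_L(w)^{1/p}\le CM(T)\sum_{\rho\le\tau}\rho^\sigma\,\Theta(L/\rho).
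\]
Now use $U_L(u)\le2^{p-1}(\e^pU_L(z)+U_L(w))$, take the $L^2$ average in time, and sum over $L\le2\tau$. This proves \eqref{main}.

Assume \eqref{small}, and suppose that $T^*\le T_1$. By \eqref{main}, $M(T)$ never takes the value $2C_0Z\e^p$, so by continuity it stays below that value for all $T<T^*$. Hence $|u|^p\in L^2([t_0,T^*)\times\D)$. The energy inequality then bounds $\|\partial u(t)\|_{L^2}$ up to $T^*$, a contradiction.
\end{proof}

\subsection{Estimate of $H$}
We claim that
\begin{equation}\label{H}
H(T)\le C\begin{cases}T^{\gamma/2},&1<p<p_c,\\ \ln T,&p=p_c,\\ 1,&p>p_c .\end{cases}
\end{equation}

If $2<p<5$, both powers in \eqref{Theta} decay away from $y=1$. Thus $\sum_{i\in\mathbb Z}\Theta(2^i)<\infty$, and Young's inequality for sequences gives
\[
H(T)\le C\sum_{\rho\le T}\rho^{p\sigma}=C\sum_{\rho\le T}\rho^{\gamma/2}.
\]
This proves \eqref{H} in this range, which contains $p_c$.

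If $1<p\le2$, the $\ell^p$ norm of $\Theta(L/\rho)$ over $L\le2\tau$ is at most
\[
C(\tau/\rho)^{\frac1p-\frac12}\big(1+\ln(\tau/\rho)\big)^2 .
\]
Since $\sigma-(\frac1p-\frac12)=2-\frac p2>0$, Minkowski's inequality gives $H(T)^{1/p}\le CT^\sigma$.

If $p\ge5$, the same norm is at most $C\rho^{(p-5)/(4p)}\ln^2\rho$. Here
\[
\sigma+\frac{p-5}{4p}=\frac{3-p}2+\frac{p-1}{4p}<0,
\]
so Minkowski's inequality gives $H(T)\le C$.

\subsection{Estimate of $Z$}
Lemma \ref{lem:Mor} with $\varphi=1$ shows that the densities of $z$ satisfy
\begin{equation}\label{zE}
\int(e_1+e_2)\,dx\le C\qquad\text{for all }t\ge t_0 .
\end{equation}
Under the assumptions of Theorem \ref{thm1}, $C$ depends only on $R$. Lemma \ref{lem:shell} with $\tau=t_0$ gives
\[
U_L(z)\le CL^{1-\frac p2}(\ln2L)^p .
\]
For $p>2$ this is summable in $L$, so $Z\le C(p,R)$. If $Z=0$, the solution is zero.

Thus \eqref{small} holds as soon as $\e^{p(p-1)}H(T_1)$ is smaller than a constant depending only on $p$ and $R$. By \eqref{H}, this allows $T_1=c\,\e^{-2p(p-1)/\gamma}$ for $p<p_c$ and $T_1=\exp(c\,\e^{-p(p-1)})$ for $p=p_c$. For $p>p_c$ and small $\e$ it allows every $T_1$. Since $T_\e=T^*-t_0$, Theorem \ref{thm1} follows.\qed

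\section{The Proof of Theorem \ref{thm2}}

For $2<p<p_c$, part (i) is contained in Theorem \ref{thm1}.

\subsection{Lower bound for $p=2$, and for $p<2$ with $m=0$}
By Theorem \ref{thm3} and \eqref{H}, it suffices to show that $Z<\infty$. Lemma \ref{lem:GN} and \eqref{bd} give
\[
U_L(z)\le CL^{1-\frac p2}a_L(a_L+d_L)^{p-1}.
\]
By \eqref{zE} and the bounded overlap of the sets $\Sigma_L^*$, we have $\sum_Ld_L(t)^2\le C$.

If $m=0$, Lemma \ref{lem:log} gives $a_L\le CL^{-1/2}$. Then $U_L(z)\le CL^{(1-p)/2}$, which is summable.

If $p=2$, Lemma \ref{lem:log} gives $a_L\le C/\ln2L$ uniformly in time, and this sequence is square summable over dyadic $L$. By the Cauchy--Schwarz inequality,
\[
Q_\tau(z)\le C\sum_L\frac1{\ln2L}\bigg(\frac1{\ln2L}+\Big(\frac1\tau\int_\tau^{2\tau}d_L^2\,dt\Big)^{1/2}\bigg)\le C .
\]

\subsection{Lower bound for $p<2$ with $m\ne0$}
Fix $s\in(p,2)$. The area of $\Sigma_L$ is at most $CtL$. By Lemma \ref{lem:log} and H\"older's inequality,
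\begin{equation}\label{zs}
\|z(t)\|_{L^s}^s\le C\sum_{L\le t}\frac{(tL)^{1-s/2}}{(\ln2L)^s}\le C\frac{t^{2-s}}{(\ln t)^s}.
\end{equation}
Define the continuous function
\[
X(T)=\sup_{t_0\le t\le T}t^{1-2/s}(\ln t)\,\|u(t)\|_{L^s},
\]
and let $w=u-\e z$.

We estimate $w(t)$ in $L^2$ by duality. Given $h$ with $\|h\|_{L^2}=1$, put
\[
\zeta(t')=\frac{\sin\big((t-t')\sqrt{-\Delta_\D}\big)}{\sqrt{-\Delta_\D}}\,h ,
\]
where $\Delta_\D$ is the Dirichlet Laplacian. Then $\|\zeta\|_{L^2}\le t$ and $\|\nabla\zeta\|_{L^2}\le1$. Let $l\in(2,\infty)$ be given by $1/l=1-p/s$. By \eqref{GN} with exponent $l$ in place of $2p$, we have $\|\zeta\|_{L^l}\le Ct^{2/l}$. Duhamel's formula now gives, for $t\le T$,
\[
\Big|\int w(t)h\,dx\Big|\le Ct^{2-2p/s}\int_{t_0}^t\|u(t')\|^p_{L^s}\,dt'\le CX(T)^p\,\frac{t^{3-p}}{(\ln t)^p}.
\]
Hence $\|w(t)\|_{L^2}$ is bounded by the right-hand side. Since $w(t)$ is supported in $B_t$, we also have $t^{1-2/s}\|w\|_{L^s}\le C\|w\|_{L^2}$. With \eqref{zs}, this gives
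\[
X(T)\le C_1\e+C_1T^{3-p}(\ln T)^{1-p}X(T)^p,\qquad X(t_0)\le C_1\e .
\]
Let $T_1=c\,\mathcal T(\e)$. For small $\e$,
\[
\e^{p-1}T_1^{3-p}(\ln T_1)^{1-p}\le Cc^{3-p}.
\]
If $c$ is small, the continuity argument gives $X(T)\le2C_1\e$ for all $T<\min(T_1,T^*)$. In particular $\|u(t)\|_{L^2}$ is bounded on this interval.

By \eqref{GN}, $\||u|^p\|_{L^2}\le C\|u\|_{L^2}\|\nabla u\|_{L^2}^{p-1}$, and $p-1<1$. The energy inequality and Gronwall's lemma therefore bound $\|\partial u(t)\|_{L^2}$ on the same interval. Hence $T^*>T_1$, and part (i) is proved.

\subsection{Upper bounds}
We follow the test function method of \cite{YZ,ISW,LLWW}. Let $p'=p/(p-1)$ and $\nu=\frac12-\frac1p$. We take
\[
\psi=\phi_0,\quad\kappa(t)=\ln t\qquad\text{if }p<p_c,
\]
\[
\psi=\int_0^1e^{-\lambda t}\phi_\lambda\,\lambda^{\nu-1}d\lambda,\quad\kappa(t)=t^{-\nu}\qquad\text{if }p=p_c .
\]
In both cases $\psi>0$, $\psi_t\le0$, $\Box\psi=0$ in $\D$, and $\psi$ vanishes on $\K$.

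Let $t$ be large. By Lemma \ref{lem:pot},
\begin{equation}\label{psi1}
\psi\ge c\kappa\quad\text{for }t/2\le r\le t,\qquad
\kappa\,\phi_1\le Ce^{t/2}\psi\quad\text{for }r\le t/2 .
\end{equation}
For the second bound, note that $\phi_1$ is a subsolution of $-\Delta+\lambda^2$ when $0\le\lambda\le1$. Compare it on $\D\cap B_{t/2}$ with $\phi_0$ if $p<p_c$, and with $\phi_\lambda$ for $1/t\le\lambda\le2/t$ if $p=p_c$.

The function $v(t)=\int u\phi_1\,dx$ satisfies $v''\ge v$. Its initial value and derivative are nonnegative, of size $\e$, and not both zero. Hence $v\ge c\e e^t$ for $t\ge t_0+1$. By \eqref{phil} and \eqref{psi1},
\[
\int_{\D\cap B_t}\phi_1^{p'}\psi^{1-p'}dx\le C\kappa^{1-p'}e^{p't}\,t^{1-p'/2}.
\]
H\"older's inequality therefore gives
\begin{equation}\label{front}
\int|u|^p\psi\,dx\ge c\,\e^p\kappa(t)\,t^{1-p/2}.
\end{equation}

Choose a smooth nonincreasing function $\eta$ that equals $1$ on $(-\infty,\frac12]$, is positive on $(-\infty,1)$, and vanishes on $[1,\infty)$. Let $T_0$ be a large constant. For $T_0\le T<T^*$ put $\eta_T=\eta(t/T)^{2p'}$ and
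\[
\mathcal I=\int_{t_0}^T\!\!\int|u|^p\psi\,\eta_T\,dx\,dt,\qquad
\mathcal J=\int_{T/2}^T\!\int|u|^p\psi\,\eta_T\,dx\,dt .
\]
Testing the equation with $\psi\eta_T$, we obtain
\[
\e\int(g\psi-f\psi_t)(t_0)\,dx+\mathcal I=\iint u\,\big(\psi\,\eta_T''+2\psi_t\,\eta_T'\big)\,dx\,dt .
\]
Since $|\eta_T^{(i)}|\le CT^{-i}\eta_T^{1/p}$ for $i=1,2$, it follows that
\begin{equation}\label{test}
\e\int g\,\psi(t_0)\,dx+\mathcal I\le C\mathcal J^{1/p}\mathcal P^{1/p'},
\end{equation}
where
\[
\mathcal P=\int_{T/2}^T\int_{\D\cap\{q\ge1\}}\big(T^{-2p'}\psi+T^{-p'}|\psi_t|^{p'}\psi^{1-p'}\big)\,dx\,dt .
\]
Also, by \eqref{front},
\begin{equation}\label{J}
\mathcal I\ge\mathcal J\ge c\,\e^p\kappa(T)\,T^{2-p/2}.
\end{equation}

\emph{The case $p<p_c$.} Here $\mathcal P\le CT^{3-2p'}\ln T$. By \eqref{test}, Young's inequality and \eqref{J},
\[
\e m+\e^pT^{2-p/2}\ln T\le CT^{-\frac{3-p}{p-1}}\ln T .
\]
The second term on the left gives $T\le C\e^{-2p(p-1)/\gamma}$. If $p<2$ and $m>0$, the first term gives $T\le C(\e^{-1}\ln\e^{-1})^{(p-1)/(3-p)}$. Thus $T^*\le C\mathcal T(\e)$.

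\emph{The case $p=p_c$.} Now $0<\nu<\frac12$ and $\nu+\frac12=1/p'$. By \eqref{phil}, $\psi\le Ct^{-\nu}$ for $r\le t$, and
\[
|\psi_t|\le Ct^{-1/2}q^{-1/p'}\qquad\text{for }t/2\le r<t .
\]
For $r\le t/2$, H\"older's inequality in $\lambda$ gives
\[
|\psi_t|^{p'}\psi^{1-p'}\le\int_0^1e^{-\lambda t}\phi_\lambda\,\lambda^{\nu-1+p'}d\lambda\le Ct^{-\nu-p'} .
\]
Using also \eqref{psi1}, we find
\[
\mathcal P\le CT^{3-\nu-2p'}+CT^{2-\frac32p'+\nu(p'-1)}\ln T .
\]
Both exponents equal $-\sigma/(p-1)=0$, so $\mathcal P\le C\ln T$. Likewise \eqref{J} becomes $\mathcal J\ge c\e^p$.

Put $\xi=\ln T$ and $y(\xi)=\int_{T_0}^T\mathcal J(T')\,dT'/T'$. Since $\eta_{T'}\le\eta_T$ for $T'\le T$, Fubini's theorem gives $y\le(\ln2)\,\mathcal I(T)$. By \eqref{test},
\[
y'\ge c\,\e^p,\qquad y'\ge c\,\xi^{1-p}y^p .
\]
For $\xi\ge4\ln T_0$, the first inequality gives $y(\xi/2)\ge c\e^p\xi$. Integrating the second over $[\xi/2,\xi]$ gives $y(\xi/2)^{1-p}\ge c\,\xi^{2-p}$. Together they imply $\xi\le C\e^{-p(p-1)}$. Hence $\ln T^*\le C\e^{-p(p-1)}$, and the proof of Theorem \ref{thm2} is complete.\qed

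\end{document}
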